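\documentclass[11pt,a4paper]{article}
\usepackage[top=2.5cm,bottom=2.5cm,left=2.2cm,right=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{claim}{\indent Claim}

\begin{document}
\title{\bf Nonhamiltonian graphs with toughness approaching $12/5$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 1973 Chv\'atal conjectured that some constant toughness forces a Hamilton cycle. In 2000 Bauer, Broersma and Veldman [{\em Discrete Appl. Math.} \textbf{99} (2000) 317--321] showed that this constant is at least $9/4$, and it has remained open whether every $9/4$-tough graph is hamiltonian. We answer this question in the negative: for every $t<12/5$ we construct $t$-tough nonhamiltonian graphs, which may be chosen to have linear minimum degree. We also show that toughness below $12/5$ does not force a path of linear length. For every $t<12/5$ there are a constant $\alpha<1$ and $t$-tough graphs of arbitrarily large order $n$ in which every path has at most $n^{\alpha}$ vertices.
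\end{abstract}

\section{Introduction}

Throughout, graphs are finite and have no loops or multiple edges. For a graph $G$ we write $\omega(G)$ for the number of its components, $\delta(G)$ for its minimum degree and $d_G(v)$ for the degree of a vertex $v$. The neighborhood of $v$ is $N(v)$, and $N(R)=\bigcup_{v\in R}N(v)$ for $R\subseteq V(G)$. The line graph of $G$ is $L(G)$. The join $G_1\vee G_2$ consists of disjoint copies of $G_1$ and $G_2$ together with all edges between them. A trail is a walk with no repeated edge, and a single vertex counts as a closed trail. A graph is even if all its degrees are even.

A graph is hamiltonian if some cycle passes through all its vertices. For a real number $t>0$, a graph $G$ is $t$-tough if $|X|\geq t\,\omega(G-X)$ for every $X\subseteq V(G)$ with $\omega(G-X)\geq 2$. The toughness of a noncomplete connected graph is the largest such $t$. Hamiltonian graphs are $1$-tough, and Chv\'atal's well-known conjecture is a weak converse of this fact.

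\begin{conjecture}[Chv\'atal \cite{Chvatal1973}]\label{Conjecture-Chvatal}
There is a constant $t_0$ such that every $t_0$-tough graph of order at least three is hamiltonian.
\end{conjecture}

The surveys \cite{Bauer2006,Broersma2015} describe the large literature on this conjecture, and Shan \cite{Shan2026-dense} has treated dense almost regular graphs. A proof of Conjecture~\ref{Conjecture-Chvatal} was announced very recently in \cite{Proof2026}. We are concerned with how small $t_0$ can be. For many years the expected answer was $2$, which is the threshold for $2$-factors.

\begin{theorem}[Enomoto-Jackson-Katerinis-Saito \cite{Enomoto1985}]\label{Theorem-EJKS}
Every $2$-tough graph of order at least three has a $2$-factor. For every $t<2$, some $t$-tough graph of order at least three has no $2$-factor.
\end{theorem}

This expectation was refuted in 2000.

\begin{theorem}[Bauer-Broersma-Veldman \cite{Bauer2000}]\label{Theorem-BBV}
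For every $t<9/4$ there is a $t$-tough graph with no Hamilton path.
\end{theorem}

To our knowledge no better lower bound on $t_0$ has been published since, and $9/4$ is still the bound quoted in recent work such as \cite{Shan2026-long}. Thus the following question has been left open.

\begin{problem}\label{Problem-9/4}
Is every $9/4$-tough graph of order at least three hamiltonian?
\end{problem}

Our first theorem shows that the answer is no, and that $t_0\geq 12/5$ is necessary even for dense graphs.

\begin{theorem}\label{Theorem-nonhamiltonian}
For every $t<12/5$ there are a constant $\gamma>0$ and nonhamiltonian $t$-tough graphs $G$ of arbitrarily large order $n$ with $\delta(G)\geq \gamma n$.
\end{theorem}

One may also ask how long a cycle a given toughness guarantees. Broersma, van den Heuvel, Jung and Veldman \cite{Broersma1993} found $1$-tough graphs of order $n$ with circumference $O(\log n)$, while Segal and Verstraete \cite{Segal2026} proved a polynomial lower bound for every fixed toughness greater than $14$. Our second theorem shows that no toughness below $12/5$ gives a linear lower bound.

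\begin{theorem}\label{Theorem-short-paths}
For every $t<12/5$ there are a constant $\alpha<1$ and $t$-tough graphs of arbitrarily large order $n$ in which every path has at most $n^{\alpha}$ vertices.
\end{theorem}

Consequently, the $2$-factors provided by Theorem~\ref{Theorem-EJKS} can all be far from connected.

\begin{corollary}\label{Corollary-2-factor}
For every $t$ with $2\leq t<12/5$ there are a constant $\beta>0$ and $t$-tough graphs of arbitrarily large order $n$ in which every $2$-factor has at least $n^{\beta}$ cycles.
\end{corollary}

\begin{proof}[\bf Proof of Corollary~\ref{Corollary-2-factor}, assuming Theorem~\ref{Theorem-short-paths}]
In the graphs of Theorem~\ref{Theorem-short-paths} each cycle has at most $n^{\alpha}$ vertices, so we may take $\beta=1-\alpha$.
\end{proof}

We do not determine the best value of $t_0$, and we make no claim that it equals $12/5$.

Each of our graphs is the join of a triangle with a line graph. The device of joining a clique to a graph that cannot be covered by few paths is taken from \cite{Chvatal1973,Bauer2000}. The main ingredient is a bipartite graph $\Lambda$ of order $18$ with two terminals. A closed trail through certain prescribed vertices can connect the terminals inside $\Lambda$ only by crossing $\Lambda$ an odd number of times, so in this respect $\Lambda$ behaves like a single edge. In the count that governs toughness, however, $\Lambda$ is worth $6/5$ of an edge. We substitute $\Lambda$ for every edge of $K_{2,r}$ with $r$ odd. This is the classical example of a graph that has almost two edges per vertex but no spanning closed trail (see \cite{Catlin1992}), and the substitution gives the constant $2\cdot 6/5$.

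Section~\ref{Preliminaries} translates toughness and paths into statements about edge cuts and trails, and establishes the two properties of $\Lambda$. Theorem~\ref{Theorem-nonhamiltonian} is proved in Section~\ref{Proof-nonhamiltonian}, and Theorem~\ref{Theorem-short-paths} in Section~\ref{Proof-short-paths}.

\section{Preliminaries}\label{Preliminaries}

A \emph{marked graph} is a connected graph $M$ with at least one edge in which some vertices are declared to be marked, in such a way that every edge has a marked endpoint. For $S\subseteq E(M)$, let $\omega^*(M-S)$ be the number of components of $M-S$ that contain a marked vertex. We call $M$ \emph{$t$-strong} if
\[
|S|\geq t\,\bigl(\omega^*(M-S)-1\bigr)\qquad\text{for every } S\subseteq E(M).
\]
When all vertices are marked, this is the usual notion of the strength of a graph \cite{Cunningham1985}. For an integer $p\geq 1$, let $M^{+p}$ be obtained from $M$ by attaching $p$ new pendant edges at every marked vertex, and put
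\[
J_p(M)=K_3\vee L(M^{+p}).
\]

\begin{lemma}\label{Lemma-tough}
Let $0<t\leq 3$ and $p\geq 1$. If $M$ is a $t$-strong marked graph, then $J_p(M)$ is $t$-tough.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-tough}]
Let $G=J_p(M)$ and let $X\subseteq V(G)$ satisfy $\omega(G-X)\geq 2$. The three vertices of $K_3$ are adjacent to all other vertices, so they lie in $X$. The rest of $X$ is a set $S'\subseteq E(M^{+p})$. Put $S=S'\cap E(M)$.

The components of $G-X$ correspond to those components of $M^{+p}-S'$ that have an edge, and each of these contains a marked vertex. Two marked vertices lie in the same component of $M^{+p}-S'$ if and only if they lie in the same component of $M-S$. Hence
\[
t\,\omega(G-X)\leq t\,\omega^*(M-S)\leq t+|S|\leq 3+|S'|=|X|.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lemma-glue}
Let $M_1$ and $M_2$ be $t$-strong marked graphs with exactly one common vertex, and suppose that this vertex is marked in both. Then their union $M$ is $t$-strong.
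\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-glue}]
Let $S\subseteq E(M)$ and $S_i=S\cap E(M_i)$. In passing from $M_1-S_1$ and $M_2-S_2$ to $M-S$, only the two components containing the common vertex are merged. Therefore
\[
\omega^*(M-S)-1=\bigl(\omega^*(M_1-S_1)-1\bigr)+\bigl(\omega^*(M_2-S_2)-1\bigr)\leq |S|/t.\qedhere
\]
\end{proof}

The next lemma is the easy direction of the correspondence of Harary and Nash-Williams \cite{Harary1965}, stated for paths.

\begin{lemma}\label{Lemma-trail}
Let $M$ be a marked graph and let $P$ be a path in $L(M^{+p})$. Then $M$ has a trail $T$ such that $E(T)\subseteq V(P)$ and every edge of $M^{+p}$ belonging to $V(P)$ has an endpoint on $T$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-trail}]
Write $P=e_1e_2\ldots e_m$. If $m=1$, let $T$ consist of a marked endpoint of $e_1$. Otherwise let $v_i$ be the common endpoint of $e_i$ and $e_{i+1}$ for $1\leq i\leq m-1$. Since $v_i$ has degree at least two in $M^{+p}$, it is a vertex of $M$. For $2\leq i\leq m-1$, either $v_{i-1}=v_i$ or $e_i=v_{i-1}v_i$. So the sequence $v_1,\ldots,v_{m-1}$, with consecutive repetitions removed, is the required trail.
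\end{proof}

\begin{lemma}\label{Lemma-restrict}
Let $B$ be a subgraph of a graph $M$ such that every component of $M-E(B)$ contains exactly one vertex of $B$. Let $s\in V(B)$, and let $T$ be a trail in $M$ whose ends both lie in the component of $M-E(B)$ containing $s$. Then $B$ has a closed trail with edge set $E(T)\cap E(B)$ that contains $s$ and every vertex of $V(T)\cap V(B)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-restrict}]
The edges of $E(T)\cap E(B)$ divide $T$ into subtrails, some of which may be single vertices. Each subtrail stays in one component of $M-E(B)$. Replace it by the unique vertex of $B$ in that component. The result is a trail in $B$ that starts and ends at $s$ and has the stated properties.
\end{proof}

We now define the marked graph $\Lambda$, which is drawn in Figure~\ref{Figure-Lambda}. It has nine marked vertices
\[
x,\ y,\ a_1,\ a_2,\ b_1,\ b_2,\ c_1,\ c_2,\ z,
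\]
of which $x$ and $y$ are called the \emph{terminals}, and nine unmarked vertices $u_1,\ldots,u_9$. Its $27$ edges are given by
\begin{align*}
N(u_1)&=\{x,a_1,c_1\}, & N(u_2)&=\{y,a_1,b_2\}, & N(u_5)&=\{a_1,a_2,z\},\\
N(u_3)&=\{x,a_2,b_1\}, & N(u_4)&=\{y,a_2,c_2\}, & N(u_6)=N(u_7)&=\{b_1,b_2,z\},\\
&&&& N(u_8)=N(u_9)&=\{c_1,c_2,z\}.
\end{align*}
Thus $x$ and $y$ have degree $2$, the vertex $z$ has degree $5$, and all other vertices have degree $3$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[thick,
 mk/.style={circle,draw,fill=black!20,inner sep=0pt,minimum size=6.5mm},
 um/.style={rectangle,draw,fill=white,inner sep=0pt,minimum size=5.5mm}]
\node[mk] (x) at (-2.4,5.2) {$x$};
\node[mk] (y) at (2.4,5.2) {$y$};
\node[um] (u1) at (-3.6,4) {$u_1$};
\node[um] (u3) at (-1.2,4) {$u_3$};
\node[um] (u2) at (1.2,4) {$u_2$};
\node[um] (u4) at (3.6,4) {$u_4$};
\node[mk] (c1) at (-4.6,1.9) {$c_1$};
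\node[mk] (c2) at (-2.8,1.9) {$c_2$};
\node[mk] (a1) at (-0.8,1.9) {$a_1$};
\node[mk] (a2) at (0.8,1.9) {$a_2$};
\node[mk] (b1) at (2.8,1.9) {$b_1$};
\node[mk] (b2) at (4.6,1.9) {$b_2$};
\node[um] (u8) at (-4.6,0.6) {$u_8$};
\node[um] (u9) at (-2.8,0.6) {$u_9$};
\node[um] (u5) at (0,0.6) {$u_5$};
\node[um] (u6) at (2.8,0.6) {$u_6$};
\node[um] (u7) at (4.6,0.6) {$u_7$};
\node[mk] (z) at (0,-1) {$z$};
\foreach \p/\q in {u1/x,u1/a1,u1/c1,u2/y,u2/a1,u2/b2,u3/x,u3/a2,u3/b1,u4/y,u4/a2,u4/c2,u5/a1,u5/a2,u5/z,u6/b1,u6/b2,u6/z,u7/b1,u7/b2,u7/z,u8/c1,u8/c2,u8/z,u9/c1,u9/c2,u9/z}
 \draw (\p)--(\q);
\end{tikzpicture}
\caption{The graph $\Lambda$, with the marked vertices shaded}
\label{Figure-Lambda}
\end{figure}

If we contract the $4$-cycles $b_1u_6b_2u_7b_1$ and $c_1u_8c_2u_9c_1$, merge parallel edges and suppress $x$ and $y$, then $\Lambda$ becomes the Petersen graph. The next lemma is a variant of the Petersen obstructions to cycles through prescribed vertices and edges studied by Ellingham, Holton and Little \cite{Ellingham1984}. The two $4$-cycles work in the same way as the building block of \cite{Bauer2000}.

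\begin{lemma}\label{Lemma-Lambda-even}
No connected even subgraph of $\Lambda$ contains all nine marked vertices.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-Lambda-even}]
Suppose that $H$ is such a subgraph. In $H$, each of the nine marked vertices has degree at least $2$, and each of the nine unmarked vertices has degree at most $2$. Every edge joins a marked vertex to an unmarked one, so all these degrees equal $2$. Hence $H$ is a Hamilton cycle of $\Lambda$.

Exactly four edges leave the set $\{b_1,b_2,u_6,u_7\}$, namely $b_1u_3$, $b_2u_2$, $u_6z$ and $u_7z$. Let $m$ be the number of edges of $H$ inside this set. Counting degrees at $b_1,b_2$ and at $u_6,u_7$, we see that $H$ contains exactly $4-m$ of the edges $b_1u_3,b_2u_2$ and exactly $4-m$ of the edges $u_6z,u_7z$. As $H$ is connected, $4-m\geq 1$. In the same way, $H$ contains equally many edges from $\{c_1u_1,c_2u_4\}$ and from $\{u_8z,u_9z\}$, and at least one from each.

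Since $d_H(z)=2$, it follows that $H$ contains exactly one of $b_1u_3,b_2u_2$ and exactly one of $c_1u_1,c_2u_4$, and that $u_5z\notin E(H)$. So $H$ contains the path $a_1u_5a_2$. It also contains the paths $u_1xu_3$ and $u_2yu_4$, because $x$ and $y$ have degree $2$ in $\Lambda$. Each of $a_1,a_2,u_1,u_2,u_3,u_4$ is incident with exactly one further edge of $H$. Therefore $H$ contains exactly one of any two cyclically consecutive edges in the list
\[
a_1u_1,\quad a_1u_2,\quad b_2u_2,\quad b_1u_3,\quad a_2u_3,\quad a_2u_4,\quad c_2u_4,\quad c_1u_1.
\]
In particular, $H$ contains either both $a_1u_1$ and $a_2u_3$, or both $a_1u_2$ and $a_2u_4$. Then $H$ contains one of the $6$-cycles $xu_1a_1u_5a_2u_3x$ and $yu_2a_1u_5a_2u_4y$, which is impossible in a cycle of length $18$.
\end{proof}

\begin{lemma}\label{Lemma-Lambda-cut}
Let $S\subseteq E(\Lambda)$. Let $k$ be the number of components of $\Lambda-S$ that contain a marked vertex but no terminal. Put $\sigma=1$ if $x$ and $y$ lie in different components of $\Lambda-S$, and $\sigma=0$ otherwise. Then
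\[
|S|\geq \frac{12}{5}\,k+\frac{6}{5}\,\sigma.
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-Lambda-cut}]
For a nonempty set $R$ of marked vertices, define
\[
\rho(R)=\sum_{h=1}^{9}\max\{|N(u_h)\cap R|-1,\,0\}=\sum_{v\in R}d_{\Lambda}(v)-|N(R)|.
\]
Put $\varepsilon(R)=1$ if $\{x,y\}\subseteq R$, and $\varepsilon(R)=0$ otherwise.

\begin{claim}\label{Claim-rho}
$5\rho(R)+6\varepsilon(R)\leq 12(|R|-1)$.
\end{claim}

Write $\varepsilon=\varepsilon(R)$ and
\begin{gather*}
i=|R\cap\{x,y\}|,\qquad j=|R\cap\{a_1,a_2,b_1,b_2,c_1,c_2\}|,\qquad \ell=|R\cap\{z\}|,\\
n_1=|N(R)\cap\{u_1,\ldots,u_4\}|,\qquad n_2=|N(R)\cap\{u_5,\ldots,u_9\}|.
\end{gather*}
Then $|R|=i+j+\ell$ and $\rho(R)=2i+3j+5\ell-n_1-n_2$, so the claim is equivalent to
\begin{equation}\label{Equation-claim}
(3j-2i+6\varepsilon)+(13\ell+12)\leq 5n_1+5n_2.
\end{equation}
Let each of $u_1,\ldots,u_4$ distribute a charge of $5$, giving $1/2$ to its neighbor in $\{x,y\}$, $3/2$ to its neighbor in $\{a_1,a_2\}$ and $3$ to its neighbor in $\{b_1,b_2,c_1,c_2\}$. Each terminal receives $1$ in total, and each of $a_1,a_2,b_1,b_2,c_1,c_2$ receives $3$. All the charge received by $R$ comes from $N(R)$, so $i+3j\leq 5n_1$. Since $6\varepsilon\leq 3i$, we obtain
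\[
3j-2i+6\varepsilon\leq 5n_1.
\]
Thus \eqref{Equation-claim} holds whenever $13\ell+12\leq 5n_2$. This is so if $\ell=1$, because then $n_2=5$. It is also so if $\ell=0$ and $n_2\geq 3$.

It remains to consider $\ell=0$ and $n_2\leq 2$. Now $R$ meets at most one of the pairs $\{a_1,a_2\}$, $\{b_1,b_2\}$, $\{c_1,c_2\}$, and so $j\leq 2$. The number $\rho(R)$ is at most the sum of $|N(v)\cap N(v')|$ over all unordered pairs of distinct vertices $v,v'\in R$. The two terminals have no common neighbor, a terminal has at most one common neighbor with any other marked vertex, and any two marked vertices have at most two common neighbors. This leaves three possibilities.
\begin{itemize}
\item If $j=0$, then $\rho(R)=0$, and $6\varepsilon\leq 12(i-1)$.
\item If $j=1$, then $\rho(R)\leq i$, and $5i+6\varepsilon\leq 12i$.
\item If $j=2$, then $\rho(R)\leq 2i+2$, and $10i+10+6\varepsilon\leq 12(i+1)$ because $\varepsilon=1$ only when $i=2$.
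\end{itemize}
Claim~\ref{Claim-rho} follows.

\medskip
The components of $\Lambda-S$ partition the nine marked vertices into nonempty sets $R_1,\ldots,R_q$, where $q=k+1+\sigma$ and $\sum_{g=1}^q\varepsilon(R_g)=1-\sigma$. Suppose that $N(u_h)$ meets exactly $m_h$ of these sets. Then at least $m_h-1$ of the edges at $u_h$ belong to $S$, and $u_h$ contributes exactly $3-m_h$ to $\sum_{g=1}^q\rho(R_g)$. No edge joins two unmarked vertices, so
\[
|S|\geq \sum_{h=1}^{9}(m_h-1)=18-\sum_{g=1}^{q}\rho(R_g).
\]
Applying Claim~\ref{Claim-rho} to each $R_g$ gives
\[
5|S|\geq 90-12(9-q)+6(1-\sigma)=12k+6\sigma.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{Theorem-nonhamiltonian}}\label{Proof-nonhamiltonian}

Let $r\geq 3$ be an odd integer, and put
\[
t_r=\frac{12r}{5(r+1)}.
\]
Let $K=K_{2,r}$ have parts $\{s,s'\}$ and $\{w_1,\ldots,w_r\}$. Replace every edge $e$ of $K$ by a copy $\Lambda_e$ of $\Lambda$ whose terminals are the endpoints of $e$, the copies being otherwise disjoint. We denote the resulting marked graph by $B_r$ and call $s$ its \emph{root}. It has $54r$ edges, $18r$ unmarked vertices and $15r+2$ marked vertices. The two properties of $\Lambda$ pass to $B_r$ in the following form.

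\begin{lemma}\label{Lemma-block}
For every odd $r\geq 3$,
\begin{itemize}
\item[$(1)$] $B_r$ is $t_r$-strong, and
\item[$(2)$] no connected even subgraph of $B_r$ contains all the marked vertices of $B_r$.
\end{itemize}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{Lemma-block}]
We begin with the corresponding bound for $K$.

\begin{claim}\label{Claim-K}
$|F|\geq \dfrac{2r}{r+1}\bigl(\omega(K-F)-1\bigr)$ for every $F\subseteq E(K)$.
\end{claim}

Let $j$ be the number of vertices $w_i$ that are isolated in $K-F$. If $s$ and $s'$ lie in the same component of $K-F$, then $\omega(K-F)-1=j$ and $|F|\geq 2j$. Otherwise $\omega(K-F)-1=j+1$, and every $w_i$ is incident with an edge of $F$, so $|F|\geq r+j$. Since
\[
(r+1)(r+j)-2r(j+1)=(r-1)(r-j)\geq 0,
\]
Claim~\ref{Claim-K} holds in both cases.

\medskip
Let $S\subseteq E(B_r)$. For $e\in E(K)$, let $k_e$ and $\sigma_e$ be the numbers defined in Lemma~\ref{Lemma-Lambda-cut} for the copy $\Lambda_e$ and the set $S\cap E(\Lambda_e)$. Put $F=\{e\in E(K):\sigma_e=1\}$. The components of $B_r-S$ that meet $V(K)$ correspond bijectively to the components of $K-F$. Every other component lies in a single copy of $\Lambda$ and avoids its terminals. Hence
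\[
\omega^*(B_r-S)=\sum_{e\in E(K)}k_e+\omega(K-F).
\]
By Lemma~\ref{Lemma-Lambda-cut} and Claim~\ref{Claim-K},
\[
|S|\geq \frac{12}{5}\sum_{e\in E(K)}k_e+\frac{6}{5}|F|
\geq t_r\sum_{e\in E(K)}k_e+t_r\bigl(\omega(K-F)-1\bigr)
=t_r\bigl(\omega^*(B_r-S)-1\bigr),
\]
which is $(1)$.

For $(2)$, suppose that $H$ is a connected even subgraph of $B_r$ containing all the marked vertices. For $e\in E(K)$, let $H_e=H\cap\Lambda_e$. Every vertex of $H_e$ other than the terminals has even degree in $H_e$, so the degrees of the two terminals in $H_e$ have the same parity. Let $O$ be the spanning subgraph of $K$ formed by the edges $e$ for which these two degrees are odd. For each $v\in V(K)$ we have $d_O(v)\equiv d_H(v)\pmod 2$, so $O$ is even.

\begin{claim}\label{Claim-O}
$O$ is connected.
\end{claim}

Let $e\in E(K)\setminus E(O)$. Then $H_e$ is even and contains all the marked vertices of $\Lambda_e$, so it is disconnected by Lemma~\ref{Lemma-Lambda-even}. Since $H$ is connected, every component of $H_e$ contains a terminal of $\Lambda_e$. Thus $H_e$ has no path between the two terminals. Now any two vertices of $K$ are joined by a path in $H$, and this path can cross a copy $\Lambda_e$ from one terminal to the other only if $e\in E(O)$. So the two vertices are joined by a path in $O$, and Claim~\ref{Claim-O} follows.

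\medskip
As $O$ is connected and even, $d_O(w_i)=2$ for every $i$. Hence $O=K$, and $d_O(s)=r$ is odd. This contradiction establishes $(2)$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{Theorem-nonhamiltonian}]
Given $t<12/5$, fix an odd $r\geq 3$ with $t_r\geq t$. Take seven copies of $B_r$ and identify their roots into a single vertex $s$. Call the resulting marked graph $M$, and let $G=J_p(M)$, where $p\geq 1$ is arbitrary. By Lemma~\ref{Lemma-block}$(1)$ and Lemma~\ref{Lemma-glue}, $M$ is $t_r$-strong. By Lemma~\ref{Lemma-tough}, $G$ is $t_r$-tough, and hence $t$-tough.

Suppose that $G$ has a Hamilton cycle. Removing the three vertices of $K_3$ from it leaves at most three disjoint paths that cover $L(M^{+p})$. Lemma~\ref{Lemma-trail} turns them into at most three edge-disjoint trails in $M$ such that every edge of $M^{+p}$ has an endpoint on one of the trails. Considering the pendant edges, we see that every marked vertex lies on one of the trails.

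The trails have at most six ends in total. So one of the seven copies of $B_r$, say $B$, has no end of a trail in $V(B)\setminus\{s\}$. Applying Lemma~\ref{Lemma-restrict} to each trail, we obtain edge-disjoint closed trails in $B$ which all contain $s$ and which together contain every marked vertex of $B$. Their union is a connected even subgraph of $B$, contrary to Lemma~\ref{Lemma-block}$(2)$. Therefore $G$ is not hamiltonian.

Finally, $M$ has $378r$ edges and $105r+8$ marked vertices, so $G$ has order
\[
n=3+378r+(105r+8)p\leq (483r+11)p.
\]
Every edge of $M^{+p}$ has a marked endpoint, and this endpoint has degree at least $p+1$. Thus $\delta(G)\geq p\geq \gamma n$ with $\gamma=1/(483r+11)$. Letting $p$ grow, we obtain Theorem~\ref{Theorem-nonhamiltonian}.
\end{proof}

Since $t_{15}=9/4$, the choice $r=15$ already answers Problem~\ref{Problem-9/4}. The estimate of the toughness is asymptotically exact for these graphs. Indeed, let $X$ consist of the vertices of $K_3$ and two of the three edges at each unmarked vertex of $M$. Then $|X|=252r+3$ and $\omega(G-X)=105r+8$, and the quotient tends to $12/5$ as $r\to\infty$.

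\section{Proof of Theorem~\ref{Theorem-short-paths}}\label{Proof-short-paths}

We iterate the construction, as is customary in the study of shortness exponents \cite{Grunbaum1973}. Given $t<12/5$, fix an odd $r\geq 3$ with $t_r\geq t$. Let $q=15r+1$ be the number of marked vertices of $B_r$ other than the root.

We define marked graphs $M_1,M_2,\ldots$ and assign a level to each marked vertex. Let $M_1=B_r$, where the root has level $0$ and the other marked vertices have level $1$. To obtain $M_{d+1}$ from $M_d$, take a new copy of $B_r$ for every marked vertex $v$ of level $d$, identify its root with $v$, and give its other marked vertices level $d+1$. Put $G_d=J_1(M_d)$. By Lemmas~\ref{Lemma-block}$(1)$, \ref{Lemma-glue} and~\ref{Lemma-tough}, the graph $G_d$ is $t$-tough. Since $M_d$ has $q^d$ marked vertices of level $d$, the order of $G_d$ is at least $q^d$.

In $M_d$, each marked vertex $v$ of level less than $d$ is the root of exactly one of the copies of $B_r$, which we denote by $B(v)$. We call the other $q$ marked vertices of $B(v)$ the children of $v$. Let $D(v)$ be the set of vertices other than $v$ that lie in $B(v)$ or in a copy rooted at a descendant of $v$. The following facts are immediate from the construction.
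\begin{itemize}
\item[$(i)$] Every edge with exactly one endpoint in $D(v)$ is incident with $v$.
\item[$(ii)$] Every component of $M_d-E(B(v))$ contains exactly one vertex of $B(v)$, and the component containing $v$ has vertex set $V(M_d)\setminus D(v)$.
\item[$(iii)$] If $v$ and $v'$ are distinct and have the same level, then $D(v)\cap D(v')=\emptyset$.
\end{itemize}

\begin{claim}\label{Claim-trail-count}
Every trail $T$ in $M_d$ contains at most $10(q-1)^d$ marked vertices.
\end{claim}

Let $m_i$ be the number of marked vertices of level $i$ on $T$. Fix $i<d$, and call a marked vertex $v$ of level $i$ exceptional if $T$ has an end in $D(v)$. By $(iii)$ there are at most two exceptional vertices, and together they have at most $2q$ children.

Let $v$ be a marked vertex of level $i$ that is not exceptional. If $v$ is not on $T$, then $T$ avoids $D(v)$ by $(i)$, so no child of $v$ is on $T$. If $v$ is on $T$, then by $(ii)$ and Lemma~\ref{Lemma-restrict} there is a closed trail in $B(v)$ that contains $v$ and all the children of $v$ lying on $T$. By Lemma~\ref{Lemma-block}$(2)$, there are at most $q-1$ such children. Hence
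\[
m_{i+1}\leq (q-1)m_i+2q.
\]
As $q\geq 4$, this gives $m_{i+1}+4\leq (q-1)(m_i+4)$. Since $m_0\leq 1$, we get $m_i\leq 5(q-1)^i$ for $0\leq i\leq d$. Summing over $i$ yields Claim~\ref{Claim-trail-count}.

\medskip
The maximum degree of $B_r$ is $2r$, and each vertex of $M_d$ lies in at most two copies of $B_r$. So $M_d^{+1}$ has maximum degree at most $\Delta=4r+1$. Let $P$ be a path in $L(M_d^{+1})$, and let $T$ be the trail given by Lemma~\ref{Lemma-trail}. Unless $T$ is a single vertex, every unmarked vertex of $T$ is adjacent to a marked vertex of $T$. In either case Claim~\ref{Claim-trail-count} gives
\[
|V(P)|\leq \Delta\,|V(T)|\leq 10\Delta(\Delta+1)(q-1)^d.
\]
Removing the vertices of $K_3$ from a path in $G_d$ leaves at most four paths in $L(M_d^{+1})$. So every path in $G_d$ has at most $C(q-1)^d$ vertices, where $C=40\Delta(\Delta+1)+3$ does not depend on $d$.

Choose $\alpha$ with $\log(q-1)/\log q<\alpha<1$. For all sufficiently large $d$,
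\[
C(q-1)^d\leq q^{\alpha d}\leq |V(G_d)|^{\alpha},
\]
and Theorem~\ref{Theorem-short-paths} follows.\hfill $\Box$

\end{document}
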